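\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}

\title{Identifying Nonlinear SVARs by Excluding a Single Interaction of the Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Independent non-Gaussian shocks identify a linear SVAR, but they identify nothing when the transmission of the shocks is unrestricted. We show that one restriction closes this gap. If the $n$ shocks have no $n$-way interaction on impact, they are nonparametrically identified, unless the impact function solves one of finitely many fixed algebraic differential equations. The result allows for latent common volatility, and it fails if the restriction is dropped from even one equation. Fiscal multipliers that vary with the sign and size of the shock, the state of the economy, and other shocks can therefore be identified without an exogenous proxy.
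\end{abstract}

\section{Introduction}

Statistical identification lets a researcher test an economic restriction instead of imposing it. In a linear Structural Vector Autoregression (SVAR), independent non-Gaussian shocks are identified up to order and sign, see Comon (1994), Lanne et al.\ (2017), and Gouri\'eroux et al.\ (2017). Keweloh et al.\ (2023) use this fact to estimate fiscal multipliers with proxies that may be endogenous. They find evidence against the exogeneity of two prominent proxies, and they caution that the finding rests on strong assumptions about the shocks.

Two objections to this strategy stand out. Montiel Olea et al.\ (2022) observe that a shared volatility process violates independence. Koles\'ar and Plagborg-M{\o}ller (2025) show that without linearity the assumption of independent shocks is vacuous, so that almost any function of the data qualifies as a shock. The second objection is the impossibility theorem of nonlinear independent component analysis (ICA), see Hyv\"arinen and Pajunen (1999). It is serious in fiscal applications, where asymmetric and state-dependent multipliers are often the object of interest.

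In this paper, we determine which interactions between shocks statistical identification can tolerate. Generically, it tolerates all but one. Let $y_t=f(\varepsilon_t;x_t)$, where $x_t$ collects the lags and $f$ is an unknown smooth function that is invertible in the $n$ shocks. We show that the restriction
\begin{equation}\label{eq:top}
\frac{\partial^n f}{\partial\varepsilon_1\cdots\partial\varepsilon_n}=0
\end{equation}
identifies the shocks for generic $f$. In a VAR for taxes, spending and output, (\ref{eq:top}) permits arbitrary dependence on the past, arbitrary sign and size effects, and an arbitrary interaction between each pair of shocks. It excludes only the triple interaction.

Our contribution has two parts. The first is a complete description of generic identification for every pattern of interactions. An independent shock is identified if and only if no other shock takes part in exactly the same maximal interactions. The pattern need not be known, because the true one is the simplest that fits the data. Under (\ref{eq:top}), the shocks may also share a latent volatility process. Genericity is required of the true structure only, and it takes the form of finitely many differential inequations. Competing structures are arbitrary members of the model.

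The second part shows that identification is local and stable. Finitely many derivatives of the log-density at one point determine the impact responses at that point up to scale, with a H\"older modulus of continuity. This yields an estimator with a polynomial rate of convergence.

Earlier positive results use other sources of information. Duffy and Mavroeidis (2026) obtain identification up to a rotation when current variables, lags and shocks are additively separable. Virolainen (2026) uses an auxiliary variable that shifts the distribution of the shocks. Taleb and Jutten (1999) and Buchholz et al.\ (2022) study special classes, such as post-nonlinear or conformal maps. Manring and Huang (2026) exploit kinks in the shock densities when $f$ is analytic. The closest assumptions on $f$ are those of Lachapelle et al.\ (2023), Brady et al.\ (2025), and Matthes et al.\ (2025), who restrict cross derivatives. When several latent variables move the same observable, their rank conditions require higher derivatives of $f$ to leave the column space of the Jacobian. This cannot happen with as many shocks as variables. Our result needs no auxiliary variable, no kink and no surplus of observables. The idea of confining the exceptions to the solutions of a differential equation appears in Hoyer et al.\ (2009) for additive noise models.

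Our results concern identification and should be read with their limits in mind. We maintain smoothness and invertibility. We prove that the exceptional equations exist and depend only on $n$, but we do not write them out, and their order may be high. Some exceptions beyond the Gaussian case are unavoidable, as an example in Section \ref{sec:fiscal} shows.

Section \ref{sec:svar} sets out the model and the main theorem. Section \ref{sec:stab} treats stability and estimation, Section \ref{sec:fiscal} turns to fiscal multipliers and proxies, and Section \ref{sec:con} concludes. The appendix contains the proofs.

\section{Nonlinear SVARs}\label{sec:svar}

We first fix notation and describe interactions. We then show which models cannot be identified, and that the remaining ones generically are. The last subsection explains the mechanism.

A nonlinear SVAR with $n\geq2$ variables is
\begin{equation}\label{eq:model}
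y_t=f(\varepsilon_t;x_t),\qquad x_t=(y_{t-1},\dots,y_{t-p}).
\end{equation}
We condition on $x_t=x$ and suppress $x$ until Section \ref{sec:fiscal}, so every object may depend on the lags. We write $s$ for a value of the shocks and $[n]=\{1,\dots,n\}$. Smooth means $C^\infty$.

\begin{assumption}\label{as:1}
\begin{enumerate}
\item The impact function $f:\R^n\to\R^n$ is a smooth diffeomorphism.
\item The shocks have density $e^{\ell(s)}$, where $\ell$ is smooth and depends on $s$ only through $\|s\|$.
\end{enumerate}
\end{assumption}

A \emph{structure} is a pair $(f,\ell)$ satisfying Assumption \ref{as:1}. It has \emph{independent shocks} if $\varepsilon\sim N(0,I)$. This is only a normalization. Independent shocks with positive smooth densities can be written as $q_j(\varepsilon_j)$ with smooth increasing $q_j$, and the $q_j$ can be absorbed into $f$. For example, the linear non-Gaussian SVAR has $f(s)=\text{const}+\sum_jb_jq_j(s_j)$ with constant vectors $b_j$.

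Assumption \ref{as:1} also covers common volatility of the form $\varepsilon_t=\sigma_t\eta_t$. Here $\eta_t\sim N(0,I)$ is independent of $(\sigma_t,x_t)$, and $\sigma_t$ is any latent scalar process bounded away from zero. The economic shocks $q_j(\sigma_t\eta_{jt})$ may again be skewed and heavy tailed.

A \emph{rival} of $(f,\ell)$ is a structure $(\tilde f,\tilde\ell)$ that generates the same distribution of $y$. Its shocks are $\tilde\varepsilon=\tilde f^{-1}(y)$.

\subsection{Interaction patterns}

For $S\subseteq[n]$, let $\partial_S=\prod_{j\in S}\partial_j$ and $s_S=(s_j)_{j\in S}$. A \emph{pattern} $\K$ is a family of subsets of $[n]$ that contains all singletons and is closed under taking subsets. Its maximal members are its \emph{facets}. We say that $f$ \emph{has pattern} $\K$ if $\partial_If\equiv0$ for all $I\notin\K$. Integrating from the origin in each coordinate shows that this is equivalent to
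\begin{equation}\label{eq:anova}
f(s)=\sum_{S\text{ facet of }\K}\gamma_S(s_S)
\end{equation}
for smooth functions $\gamma_S$. Transforming individual shocks does not change the pattern.

Let $\K_d$ consist of all sets with at most $d$ elements. Then $\K_1$ is the additive model, $\K_{n-1}$ is restriction (\ref{eq:top}), and $\K_n$ is no restriction. Two distinct shocks are \emph{twins} if every facet contains both or neither. We write $\langle j\rangle$ for the intersection of the facets that contain $j$. In $\K_d$ with $d<n$, we have $\langle j\rangle=\{j\}$ for all $j$.

The \emph{complexity} of a pattern is $c(\K)=(c_n,\dots,c_1)$, where $c_d$ counts the facets of size $d$. We compare complexities lexicographically, so larger interactions count first.

The following proposition records two obstacles. Its second part is the construction of Rosenblatt (1952) that underlies the known impossibility results.

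\begin{proposition}\label{prop:neg}
\begin{enumerate}
\item If $i$ and $j$ are twins in $\K$, every structure with pattern $\K$ has rivals with the same pattern and shock distribution, in which $\varepsilon_i$ and $\varepsilon_j$ are replaced by an arbitrary rotation of the pair.
\item Every positive density in the Schwartz class is generated by a structure with independent shocks in which $f_i$ depends only on $s_1,\dots,s_i$. In this structure, (\ref{eq:top}) holds in all equations but the last.
\end{enumerate}
\end{proposition}
\begin{proof}
See the appendix.
\end{proof}

Thus, if even one equation is left unrestricted, the data cannot rule out a recursive ordering, whatever the true simultaneity.

\subsection{Identification}

Lemma \ref{lem:cert} in the appendix provides an integer $N$ and nonzero polynomials with integer coefficients, all depending only on $n$. There is one polynomial $P_S$ for each nonempty $S\subseteq[n]$. Its arguments are $s$ and the vector $J_Sf(s)$ of derivatives $\partial^\alpha\partial_Sf_i(s)$, where $i\in[n]$, $|\alpha|\leq N$, and $\alpha$ is supported in $S$. There is a further polynomial $P_j^\circ$ for each $j\in[n]$, which is used for shocks with a constant impact direction.

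A facet $S$ is \emph{regular at} $s$ if one of the following holds:
\begin{itemize}
\item $P_S(s,J_Sf(s))\neq0$;
\item $S=\{j\}$, $\partial_jf\equiv b\,q'(s_j)$ for a constant vector $b$ and a scalar function $q$, and \\ $P_j^\circ(s,q'(s_j),\dots,q^{(N+1)}(s_j))\neq0$.
\end{itemize}

\begin{assumption}\label{as:2}
The impact function has pattern $\K$, and each facet of $\K$ is regular at a dense set of points.
\end{assumption}

Assumption \ref{as:2} takes the place of non-Gaussianity, which in the linear model with independent shocks is the differential inequation $q_j''\not\equiv0$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(f,\ell)$ satisfy Assumptions \ref{as:1} and \ref{as:2}, and let $(\tilde f,\tilde\ell)$ be any rival with pattern $\K'$. Then $c(\K')\geq c(\K)$.

Suppose that $c(\K')=c(\K)$, as is the case if $\K'=\K$. After the rival's shocks are reordered, $\K'=\K$ and the following statements hold.
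\begin{enumerate}
\item For each facet $S$, the vectors $\varepsilon_S$ and $\tilde\varepsilon_S$ are smooth functions of each other.
\item If $\langle j\rangle=\{j\}$, then $\varepsilon_j$ is a strictly monotone function of $\tilde\varepsilon_j$.
\item If both structures have independent shocks and $j$ has no twin, then $\varepsilon_j=\pm\tilde\varepsilon_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
See the appendix.
\end{proof}

For $\K=\K_d$ with $d<n$, part 2 identifies every shock up to order and units. It does so without knowledge of whether a common volatility is present. For a general pattern, part 3 and Proposition \ref{prop:neg} show that the absence of a twin is necessary and sufficient. For instance, if $f(s)=\gamma_1(s_1)+\gamma_{-1}(s_2,\dots,s_n)$ and $n\geq3$, the first shock is identified and the others are not.

The inequality $c(\K')\geq c(\K)$ has two further implications. The true pattern is the simplest one compatible with the data. Moreover, taking $\K=\K_n$ shows that (\ref{eq:top}) is refutable, since a regular structure with an $n$-way interaction has no rival without one.

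The next proposition makes precise in what sense Assumption \ref{as:2} is generic.

\begin{proposition}\label{prop:gen}
Let $f$ be smooth with pattern $\K$.
\begin{enumerate}
\item Consider
\[
f_\theta(s)=f(s)+\sum_{S\text{ facet}}\ \sum_{\alpha}\theta_{S,\alpha}\,s^\alpha e^{-\|s_S\|^2},\qquad\theta_{S,\alpha}\in\R^n,
\]
where $\alpha$ is supported in $S$ and $|\alpha|\leq N+n$. Then $f_\theta$ satisfies Assumption \ref{as:2} for Lebesgue almost every $\theta$. If $(Df)^{-1}$ exists and is bounded, $f_\theta$ is a diffeomorphism for all $\theta$ near zero.
\item If $f$ is real analytic, a facet that is regular at one point is regular at a dense set of points.
\item Let $f(s)=\mathrm{const}+\sum_jb_jq_j(s_j)$ and $\K=\K_1$. Assumption \ref{as:2} holds for almost every perturbation $\sum_{a\leq N+1}\theta_{j,a}s_j^ae^{-s_j^2}$ of the functions $q_j$. It also holds whenever each $q_j$ is analytic and satisfies no nontrivial algebraic differential equation.
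\end{enumerate}
\end{proposition}
\begin{proof}
See the appendix.
\end{proof}

\subsection{Why does one missing interaction suffice?}

The density of $y$ is a function of $n$ variables. The recursive construction of Proposition \ref{prop:neg} fits it by spending one arbitrary function of $n$ variables in the last equation. Under (\ref{eq:top}), a rival has only functions of fewer variables at its disposal, and each of them is constant along some direction.

In the linear model, Darmois (1953) removes unknown functions of this kind by taking differences along those directions. Here the directions are curved and unknown, and the equation is nonlinear in the unknown functions. We therefore linearize the equation with K\"ahler differentials, as Ax (1971) does in transcendence theory, and carry out the elimination on the linearized equation. A true interaction that is not aligned with an interaction of the rival survives the elimination. What remains is a differential equation for that interaction alone. Ljung and Glad (1994) use differential elimination in a related way for parametric dynamic models.

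\section{Stability and estimation}\label{sec:stab}

This section shows that approximate observational equivalence forces approximately equal impact responses. The direction of the vector $\partial_jf(s)$ determines all relative impact effects of shock $j$ at the outcome $u=f(s)$. One example is the change in output per unit change in spending.

Fix $u$, an integer $N_1$, and $\Lambda<\infty$. Let $\mathcal G_\Lambda$ be the set of structures $\tilde f$ with independent shocks and pattern $\K$ for which the following are bounded in norm by $\Lambda$: the point $r=\tilde f^{-1}(u)$, the matrix $D\tilde f(r)^{-1}$, and the derivatives of $\tilde f$ at $r$ of orders $1$ to $N_1$. Let $p$ and $\tilde p$ be the densities of $y$ under $f$ and $\tilde f$.

\begin{proposition}\label{prop:stab}
There are $N_1$ and $\kappa>0$, depending only on $n$, with the following property. Let $f$ have independent shocks and a pattern $\K$ with $\langle j\rangle=\{j\}$ for all $j$. Let every facet be regular at $s=f^{-1}(u)$. Then there is a constant $C=C(f,u,\Lambda)$ such that every $\tilde f\in\mathcal G_\Lambda$ satisfies
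\[
\min_{\varpi}\max_j\ \angle\big(\partial_jf(s),\,\partial_{\varpi(j)}\tilde f(r)\big)\leq C\max_{1\leq|\alpha|\leq N_1}\big|\partial^\alpha(\log p-\log\tilde p)(u)\big|^\kappa .
\]
Here $\varpi$ ranges over permutations, and $\angle$ is the angle between the lines spanned by two vectors.
\end{proposition}
\begin{proof}
See the appendix.
\end{proof}

Suppose that $f\in\mathcal G_\Lambda$ and that the derivatives of $\log p$ at $u$ up to order $N_1$ are estimated with error $O_P(T^{-a})$. With $T$ independent draws, higher-order kernel estimators achieve this for any $a<1/2$, because $p$ is smooth and positive. Choose $\hat f\in\mathcal G_\Lambda$ to minimize, up to $T^{-a}$, the largest discrepancy between its implied derivatives and the estimates. By the triangle inequality and Proposition \ref{prop:stab}, the impact directions of $\hat f$ converge at rate $T^{-a\kappa}$. The exponent $\kappa$ may be very small, and we make no claim about accuracy in macroeconomic samples.

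\section{Identifying fiscal multipliers}\label{sec:fiscal}

This section applies the theorem to the questions studied by Keweloh et al.\ (2023). We first consider endogenous proxies in a nonlinear economy, and then return to the linear model.

\subsection{Nonlinear multipliers and endogenous proxies}

Let $y_t$ contain taxes, government spending and output. With tax, spending and output shocks, restriction (\ref{eq:top}) reads
\[
y_t=\gamma_{\tau g}(\varepsilon_{\tau t},\varepsilon_{gt};x_t)+\gamma_{\tau y}(\varepsilon_{\tau t},\varepsilon_{yt};x_t)+\gamma_{gy}(\varepsilon_{gt},\varepsilon_{yt};x_t),
\]
where the three functions are unknown. The effect of a tax cut may thus depend on its size, on the history of the economy, and on the concurrent spending and output shocks.

Let $e_{jt}$ be the normal score of $\varepsilon_{jt}$, that is, the increasing transformation of $\varepsilon_{jt}$ that is standard normal given $x_t$. As in Keweloh et al.\ (2023), we label the target shock by its correlation with a proxy. No model for the proxy is required.

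\begin{proposition}\label{prop:proxy}
Suppose that, for almost every $x$, Assumptions \ref{as:1} and \ref{as:2} hold with $\K=\K_d$ and $d<n$. Let $z_t$ be an observed variable with finite variance such that
\[
\mathrm{Cov}(z_t,e_{1t}\mid x_t)>|\mathrm{Cov}(z_t,e_{jt}\mid x_t)|\qquad\text{for all }j\neq1.
\]
Among structures with pattern $\K_d$ that obey this labeling rule, $e_{1t}$ is a uniquely determined function of $(y_t,x_t)$. The other normal scores are determined up to order and sign for each $x_t$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main}, a rival's shocks are strictly monotone functions of the true ones after reordering. Its normal scores therefore equal the true ones up to sign. The labeling rule fixes the position and sign of the first.
\end{proof}

Consequently, the response function $E[y_{t+h}\mid e_{1t}=a,\,x_t=x]$ is identified at every horizon at which it exists. If the $\varepsilon_t$ are standard normal and independent of the past, it is the mean outcome when the target shock is set to $a$. Under common volatility, it also reflects what the shock reveals about $\sigma_t$, while the impact directions $\partial_1f$ keep their causal meaning. In either case, the dependence of $z_t$ on the non-target shocks is identified. Proxy exogeneity is then a restriction on observables, even in the nonlinear model.

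\subsection{The linear model among nonlinear rivals}

Suppose that the economy is linear and satisfies Assumption \ref{as:2} with $\K=\K_1$. By Theorem \ref{thm:main}, every additive rival has the same shocks up to order and units, even if it is nonlinear or has common volatility. Any rival with different shocks must introduce interactions.

Explicit examples can be arbitrarily close to a Student-$t$ SVAR. Let the independent shocks $q_j(\varepsilon_j)$ have the skewed, heavy-tailed density
\[
\pi(v)\propto\Gamma(2+\vartheta\tanh v)\,(1+v^2/m)^{-(m+1)/2},\qquad0<|\vartheta|\leq1,\quad m>0.
\]
Analytic functions that satisfy an algebraic differential equation are closed under arithmetic operations, differentiation, composition and local inversion, see Rubel (1989). If $q_j$ were such a function, then so would be the distribution function $\Phi\circ q_j^{-1}$, the density $\pi$, and finally $\Gamma$. This contradicts the theorem of H\"older (1887). Part 3 of Proposition \ref{prop:gen} therefore applies. We have not determined whether the Student-$t$ density itself is regular. The two-piece skewed $t$ density used by Keweloh et al.\ (2023) is not smooth at its mode and lies outside Assumption \ref{as:1}.

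Non-Gaussianity alone is not enough. Let $G_1,G_2$ be independent gamma variables with a common scale. Then $B=G_1/(G_1+G_2)$ is independent of $G_1+G_2$, see Lukacs (1955), and
\[
\begin{bmatrix}\log G_1\\ \log G_2\end{bmatrix}
=\begin{bmatrix}\log B\\ \log(1-B)\end{bmatrix}+\begin{bmatrix}1\\1\end{bmatrix}\log(G_1+G_2).
\]
The left side is a linear non-Gaussian SVAR in which neither shock moves the other variable. The right side is an additive structure in which both shocks move both variables. A condition such as Assumption \ref{as:2} is therefore needed.

\section{Conclusion}\label{sec:con}

Statistical identification does not require a linear economy. Among interaction patterns, the impossibility results for nonlinear SVARs require either twin shocks or an exception to regularity, and the unrestricted model fails because all of its shocks are twins. Excluding the interaction of all $n$ shocks generically restores identification, also under latent common volatility. A proxy is then needed only to name the shocks, and its exogeneity can be checked. Finding low-order regularity conditions, and estimators suited to short samples, remains open.

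\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Ax, J. (1971). On Schanuel's conjectures. \emph{Annals of Mathematics} 93, 252--268.
\item Brady, J., J. von K\"ugelgen, S. Lachapelle, S. Buchholz, T. Kipf, and W. Brendel (2025). Interaction asymmetry: A general principle for learning composable abstractions. \emph{ICLR}. arXiv:2411.07784.
\item Buchholz, S., M. Besserve, and B. Sch\"olkopf (2022). Function classes for identifiable nonlinear independent component analysis. \emph{NeurIPS}.
\item Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Processing} 36, 287--314.
\item Darmois, G. (1953). Analyse g\'en\'erale des liaisons stochastiques. \emph{Revue de l'Institut International de Statistique} 21, 2--8.
\item Duffy, J. A. and S. Mavroeidis (2026). Identification in (endogenously) nonlinear SVARs is easier than you think. arXiv:2604.07718.
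\item Eisenbud, D. (1995). \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer.
\item Gouri\'eroux, C., A. Monfort, and J.-P. Renne (2017). Statistical inference for independent component analysis: Application to structural VAR models. \emph{Journal of Econometrics} 196, 111--126.
\item H\"older, O. (1887). Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. \emph{Mathematische Annalen} 28, 1--13.
\item Hoyer, P., D. Janzing, J. Mooij, J. Peters, and B. Sch\"olkopf (2009). Nonlinear causal discovery with additive noise models. \emph{NeurIPS} 21.
\item Hyv\"arinen, A. and P. Pajunen (1999). Nonlinear independent component analysis: Existence and uniqueness results. \emph{Neural Networks} 12, 429--439.
\item Johnson, J. (1969). K\"ahler differentials and differential algebra. \emph{Annals of Mathematics} 89, 92--98.
\item Kaplansky, I. (1957). \emph{An Introduction to Differential Algebra}. Hermann.
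\item Keweloh, S. A., M. Klein, and J. Pr\"user (2023). Estimating fiscal multipliers by combining statistical identification with potentially endogenous proxies. arXiv:2302.13066.
\item Koles\'ar, M. and M. Plagborg-M{\o}ller (2025). Dynamic causal effects in a nonlinear world: The good, the bad, and the ugly. \emph{Journal of Business \& Economic Statistics} 43, 737--754.
\item Lachapelle, S., D. Mahajan, I. Mitliagkas, and S. Lacoste-Julien (2023). Additive decoders for latent variables identification and Cartesian-product extrapolation. \emph{NeurIPS}. arXiv:2307.02598.
\item Lanne, M., M. Meitz, and P. Saikkonen (2017). Identification and estimation of non-Gaussian structural vector autoregressions. \emph{Journal of Econometrics} 196, 288--304.
\item Ljung, L. and T. Glad (1994). On global identifiability for arbitrary model parametrizations. \emph{Automatica} 30, 265--276.
\item Lukacs, E. (1955). A characterization of the gamma distribution. \emph{Annals of Mathematical Statistics} 26, 319--324.
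\item Manring, I. and K. Huang (2026). Kinks vs.\ smoothness: Identifiability of real analytic nICA for Laplace-like sources. arXiv:2609.21926.
\item Matthes, S., Z. Han, and H. Shen (2025). Mechanistic independence: A principle for identifiable disentangled representations. arXiv:2509.22196.
\item Montiel Olea, J. L., M. Plagborg-M{\o}ller, and E. Qian (2022). SVAR identification from higher moments: Has the simultaneous causality problem been solved? \emph{AEA Papers and Proceedings} 112, 481--485.
\item Rosenblatt, M. (1952). Remarks on a multivariate transformation. \emph{Annals of Mathematical Statistics} 23, 470--472.
\item Rubel, L. A. (1989). A survey of transcendentally transcendental functions. \emph{American Mathematical Monthly} 96, 777--788.
\item Taleb, A. and C. Jutten (1999). Source separation in post-nonlinear mixtures. \emph{IEEE Transactions on Signal Processing} 47, 2807--2820.
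\item Virolainen, S. (2026). A fully nonlinear structural vector autoregressive model identified via independent innovation analysis. arXiv:2608.03486.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section*{Appendix}

Appendix A constructs the polynomials $P_S$ and $P_j^\circ$. Appendix B proves the results stated in the text.

\section{Differential elimination}

We use three standard facts.
\begin{enumerate}
\item[(F1)] Consider a commutative ring that contains $\mathbb Q$ and carries commuting derivations. A differential ideal that misses a multiplicative set is contained in a prime differential ideal that misses it (Kaplansky, 1957, Chapters I and II).
\item[(F2)] Let $\mathbb F\subseteq\mathbb L$ be fields of characteristic zero, and let $d:\mathbb L\to\Omega$ be the universal $\mathbb F$-linear derivation into the space of K\"ahler differentials. Elements that are algebraically independent over $\mathbb F$ have differentials that are linearly independent over $\mathbb L$ (Eisenbud, 1995, Theorem 16.14).
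\item[(F3)] Commuting derivations $X_j$ of $\mathbb L$ that preserve $\mathbb F$ induce commuting additive maps on $\Omega$ with $X_j(a\,db)=(X_ja)\,db+a\,d(X_jb)$ (Johnson, 1969).
\end{enumerate}

\subsection{An elimination lemma}

Let $\mathbb L$ be a field with commuting derivations $X_1,\dots,X_n$. Let $\D$ be the ring of operators $A=\sum_\alpha a_\alpha X^\alpha$ with coefficients in $\mathbb L$. If $A$ has order $c$, its symbol is $\sigma(A)=\sum_{|\alpha|=c}a_\alpha\xi^\alpha$. Symbols are multiplicative. A \emph{vector field} is an operator $\sum_jz_jX_j$.

Fix a nonempty $S\subseteq[n]$. Call $A$ \emph{admissible} if $\sigma(A)$ remains nonzero after setting $\xi_a=0$ for all $a\notin S$. A product is admissible if and only if each factor is.

\begin{lemma}\label{lem:elim}
Let $\omega_1,\dots,\omega_q$ be elements of a left $\D$-module, each annihilated by a product of admissible vector fields. Then every element of $\sum_i\D\omega_i$ is annihilated by an admissible operator.
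\end{lemma}

\begin{proof}
If $Z_c\cdots Z_1\omega_i=0$, form the list $Z_{c-1}\cdots Z_1\omega_i,\ \dots,\ Z_1\omega_i,\ \omega_i$. Concatenating these lists gives elements $v_1,v_2,\dots$ and submodules $M_e=\sum_{e'\leq e}\D v_{e'}$, with $M_0=0$. For each $e$, some admissible vector field $Z$ maps $v_e$ into $M_{e-1}$. It suffices to show that each $\omega\in M_e$ is mapped into $M_{e-1}$ by an admissible operator, because we can then compose such operators.

Work modulo $M_{e-1}$. We have $\omega\in\D_cv_e$ for some $c$, where $\D_c$ denotes the operators of order at most $c$. For $A\in\D_c$, the commutator $[Z,A]$ lies in $\D_c$, and $ZAv_e=[Z,A]v_e$. Hence $\omega,Z\omega,Z^2\omega,\dots$ all lie in the finite-dimensional $\mathbb L$-space $\D_cv_e$. A linear dependence among them gives an operator $Z^k+\sum_{k'<k}a_{k'}Z^{k'}$ that annihilates $\omega$. Its symbol is $\sigma(Z)^k$, so it is admissible.
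\end{proof}

\subsection{The polynomials}

We encode a pair of structures algebraically. The symbols $r_1,\dots,r_n$ stand for the shocks of the second structure, viewed as functions of $s$.

Take the polynomial ring over $\mathbb Q$ in $s_1,\dots,s_n$ and the formal derivatives $X^\alpha f_i$, $X^\alpha\ell$, $X^\alpha r_k$. It carries the commuting derivations $X_j$, with $X_js_i=\delta_{ij}$. Put $F_{ij}=X_jf_i$ and $H_{kj}=X_jr_k$, and let $\mathcal R$ be the ring obtained by inverting $\det F$ and $\det H$. Define
\[
Y_k=\sum_j(H^{-1})_{jk}X_j,\qquad \lambda_k=Y_k\ell-\frac{Y_k\det H}{\det H},\qquad V_{kl}=r_kY_l-r_lY_k .
\]
Then $Y_kr_l=\delta_{kl}$ and $X_j=\sum_kH_{kj}Y_k$. The $Y_k$ commute, since $[Y_k,Y_l]$ is a combination of $Y_1,\dots,Y_n$ that annihilates $r_1,\dots,r_n$. We write $X_S=\prod_{j\in S}X_j$ and $Y_I=\prod_{k\in I}Y_k$.

Fix a nonempty $S$, a set $I$ with $|I|\geq2$, and an operator $R$ that is either $Y_I$ or one of the $V_{kl}$ with $k<l$. Informally, $\lambda_k=Y_k\lambda$ for $\lambda=\ell-\log|\det H|$. Accordingly, we define $R\lambda\in\mathcal R$ as $Y_{I\setminus\{k\}}\lambda_k$ with $k=\max I$ in the first case, and as $r_k\lambda_l-r_l\lambda_k$ in the second. Let $\mathfrak a$ be the differential ideal generated by
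\begin{equation}\label{eq:gens}
X_aX_Sf_i\ \ (a\notin S),\qquad s_aX_b\ell-s_bX_a\ell\ \ (a,b\in[n]),\qquad Y_If_i,\qquad R\lambda,
\end{equation}
where $i\in[n]$. Put
\[
\Delta=\prod_Z\ \sum_{j\in S}(Zs_j)^2,
\]
where $Z$ runs over the $Y_k$ with $k\in I$, together with $V_{kl}$ if $R=V_{kl}$. Let $w_{i,\alpha}=X^\alpha X_Sf_i$ for $\alpha$ supported in $S$.

In the \emph{general version}, all indices $i\in[n]$ are called free. In the \emph{straight version}, $S=\{j\}$, we add the generators $X_jf_i$ with $i\geq2$ to $\mathfrak a$, and only $i=1$ is free.

\begin{lemma}\label{lem:cert}
In either version, there are an integer $\nu\geq1$ and a nonzero polynomial $P$ over $\mathbb Q$, in $s$ and finitely many $w_{i,\alpha}$ with $i$ free, such that $P\Delta^\nu\in\mathfrak a$.
\end{lemma}

\begin{proof}
Suppose not. Then $\mathfrak a$ misses the multiplicative set of all $P\Delta^\nu$ with $P\neq0$ and $\nu\geq0$. By (F1), so does a prime differential ideal $\mathfrak p\supseteq\mathfrak a$. Let $\mathbb L$ be the fraction field of $\mathcal R/\mathfrak p$. In $\mathbb L$, the generators of $\mathfrak a$ vanish and $\Delta\neq0$. The $s_j$ and the $w_{i,\alpha}$ with $i$ free are algebraically independent over $\mathbb Q$.

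Let $\Omega$ be the space of differentials of $\mathbb L$ over $\mathbb Q(s)$. By (F3), it is a left $\D$-module and $d$ commutes with each $X_j$. By (F2), the $dw_{i,\alpha}$ with $i$ free are linearly independent.

A vector field $Z$ is admissible exactly when $Zs_j\neq0$ for some $j\in S$. Since $\Delta\neq0$, the operators $Y_I$ and $R$ are products of admissible vector fields. So is $X_S$. For $b\in S$ and $a\neq b$, the vector field $W=s_aX_b-s_bX_a$ is admissible as well.

\medskip\noindent\emph{Step 1: variations at fixed $r$.} Define a derivation $\delta:\mathbb L\to\Omega$ by
\[
\delta a=da-\sum_k(Y_ka)\,dr_k .
\]
It satisfies $\delta r_k=0$. Using $X_jdr_k=dH_{kj}$, we obtain
\[
X_j\delta a=d\Big(\sum_lH_{lj}Y_la\Big)-\sum_k(X_jY_ka)\,dr_k-\sum_k(Y_ka)\,dH_{kj}=\sum_lH_{lj}\,\delta(Y_la).
\]
Multiplying by $H^{-1}$ gives $Y_l\delta a=\delta(Y_la)$.

Put $\beta=\delta\ell-\delta(\det H)/\det H$. Since $Y_l(\delta a/a)=\delta(Y_la/a)$ for $a\neq0$, we have $Y_l\beta=\delta\lambda_l$. The vanishing of (\ref{eq:gens}), together with $\delta r_k=0$ and $ds_j=0$, now gives
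\begin{equation}\label{eq:killed}
Y_I\,\delta f_i=\delta(Y_If_i)=0,\qquad R\beta=\delta(R\lambda)=0,\qquad W\,d\ell=d(W\ell)=0.
\end{equation}

\noindent\emph{Step 2: the linearized density equation.} Jacobi's formula gives
\[
\frac{d\det H}{\det H}=\sum_{j,k}(H^{-1})_{jk}X_j\,dr_k=\sum_kY_k\,dr_k,
\]
and hence $\beta=d\ell-\sum_k(Y_k+\lambda_k)\,dr_k$.

The matrix $G=FH^{-1}$ has entries $G_{ik}=Y_kf_i$, so that $dr=G^{-1}(df-\delta f)$. Define the operators $L_i=\sum_k(Y_k+\lambda_k)\circ(G^{-1})_{ki}$. Substituting for $dr$ yields
\begin{equation}\label{eq:lin}
\sum_iL_i\,df_i=d\ell-\beta+\sum_iL_i\,\delta f_i .
\end{equation}
Because $H^{-1}G^{-1}=F^{-1}$, the symbol of $L_i$ is $\sum_j(F^{-1})_{ji}\,\xi_j$.

Some $L_i$ with $i$ free is admissible. In the general version, this holds because no row of $F^{-1}$ vanishes. In the straight version, column $j$ of $F$ is $w_{1,0}$ times the first unit vector, so $(F^{-1})_{j1}=1/w_{1,0}\neq0$.

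\medskip\noindent\emph{Step 3: elimination.} By (\ref{eq:killed}) and Lemma \ref{lem:elim}, an admissible operator $Q$ annihilates the right side of (\ref{eq:lin}). Thus $\sum_iQL_i\,df_i=0$.

Next consider the module $(\D/\D X_S)^n$, whose standard generators are annihilated by $X_S$. Applying Lemma \ref{lem:elim} to the element $(QL_1,\dots,QL_n)$ gives an admissible $Q'$ and operators $A_i$ with $Q'QL_i=A_iX_S$ for all $i$. Therefore
\[
\sum_iA_i\,dw_{i,0}=0.
\]
Write $A_i=\sum_\alpha a_{i,\alpha}X^\alpha$. The element $X^\alpha dw_{i,0}$ equals $dw_{i,\alpha}$ if $i$ is free and $\alpha$ is supported in $S$. Otherwise it is zero, by the relations in $\mathfrak a$. Linear independence forces $a_{i,\alpha}=0$ whenever $i$ is free and $\alpha$ is supported in $S$. Hence no $A_i$ with $i$ free is admissible.

By Step 2, however, $Q'QL_i=A_iX_S$ is admissible for some free $i$, and then so is $A_i$. This is a contradiction.
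\end{proof}

We define $P_S$ as the product of the polynomials of the general version over the finitely many choices of $(I,R)$, with denominators cleared. We define $P_j^\circ$ in the same way from the straight version. We take $N$ to be the largest $|\alpha|$ that occurs, and we use the largest $\nu$ throughout.

\subsection{Evaluation at two structures}

Let $(f,\ell)$ and $(\tilde f,\tilde\ell)$ be structures with patterns $\K$ and $\K'$ and densities $p$ and $\tilde p$. Put $h=\tilde f^{-1}\circ f$, $\phi=h^{-1}$ and $\psi=\log p-\log\tilde p$.

Substituting $f$, $\ell$ and $r=h(s)$ for the formal symbols maps $\mathcal R$ into the smooth functions of $s$ and respects derivatives. The operator $Y_k$ becomes $\partial/\partial r_k$, and $Y_ks_j$ becomes $\partial_k\phi_j$. By the change of variables formula,
\[
\ell-\log|\det Dh|=\tilde\ell\circ h+\psi\circ f .
\]

Let $S$ be a facet of $\K$ and let $I\notin\K'$. The first three groups of generators in (\ref{eq:gens}) then vanish identically. The last generator is
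\begin{equation}\label{eq:last}
R\lambda=R(\psi\circ f).
\end{equation}
This holds for $R=V_{kl}$ because $\tilde\ell$ is radial. It holds for $R=Y_I$ if the second structure has independent shocks.

If $\partial_jf\equiv b\,q'(s_j)$, we multiply both $f$ and $\tilde f$ by an invertible matrix that sends $b$ to the first unit vector. This leaves $h$, $\psi\circ f$ and the patterns unchanged, and the straight version applies with $w_{1,0}=q'$.

\section{Proofs}

\textbf{Proof of Proposition \ref{prop:neg}:}
For part 1, let $O$ be a rotation in the $(i,j)$ plane and put $\tilde f=f\circ O$. The distribution of the shocks is invariant under $O$. Each term in (\ref{eq:anova}) involves both of $s_i,s_j$ or neither, so $\tilde f$ has pattern $\K$.

For part 2, let the $i$th shock be $\Phi^{-1}$ of the conditional distribution function of $y_i$ given $y_1,\dots,y_{i-1}$, evaluated at $y_i$. These shocks are independent and standard normal. All marginal densities are positive and smooth, so the map from $y$ to the shocks is a triangular diffeomorphism. Its inverse is the required $f$. \hfill$\square$

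\medskip
The proof of the theorem needs two more lemmas.

\begin{lemma}\label{lem:face}
Under the hypotheses of Theorem \ref{thm:main}, let $S$ be a facet of $\K$. At every $r\in\R^n$, the set
\[
I_S(r)=\{k:\partial_k\phi_j(r)\neq0\text{ for some }j\in S\}
\]
belongs to $\K'$.
\end{lemma}

\begin{proof}
We may assume that $[n]\notin\K'$. For each facet $S'$ of $\K'$, let $\mathcal C_{S'}=\{r:I_S(r)\subseteq S'\}$, and let $\mathcal C$ be the union of these sets. Let $\mathcal C_0$ be the set on which $r_k\partial_l\phi_j=r_l\partial_k\phi_j$ for all $k,l$ and all $j\in S$. All these sets are closed. We must show that the open set $O=\R^n\setminus\mathcal C$ is empty.

Let $r\in O$ be such that $S$ is regular at $\phi(r)$. Then $I=I_S(r)\notin\K'$, and in particular $|I|\geq2$. Since $\psi=0$, all generators of $\mathfrak a$ vanish identically for $R=V_{kl}$. Lemma \ref{lem:cert} gives $\Delta=0$ at this point. The factors of $\Delta$ that belong to the operators $Y_k$, $k\in I$, are nonzero, so the factor that belongs to $R$ vanishes. As this holds for every pair $k<l$, we have $r\in\mathcal C_0$. By Assumption \ref{as:2}, such points are dense in $O$, so $\overline O\subseteq\mathcal C_0$.

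Suppose that $O\neq\emptyset$. At a nonzero point of $\mathcal C_0$, each gradient $\nabla\phi_j$ with $j\in S$ is a multiple of $r$. The gradients are linearly independent, so $S=\{j\}$ is a singleton. Put $\rho(r)=r'\nabla\phi_j(r)/\|r\|^2$, which is smooth for $r\neq0$. On $O\setminus\{0\}$ we have $\nabla\phi_j=\rho\,r$. By differentiation and continuity, the following hold on $\overline O\setminus\{0\}$ for every $k$:
\begin{equation}\label{eq:rad}
\partial_k\phi_j=\rho\,r_k,\qquad\partial_k^2\phi_j=\rho+r_k\,\partial_k\rho,\qquad\rho\neq0.
\end{equation}
The last statement uses $\nabla\phi_j\neq0$.

If $\overline O=\R^n$, approaching the origin along two different axes gives $\nabla\phi_j(0)=0$, which is impossible. Hence $U=\R^n\setminus\overline O$ is nonempty. Since $\R^n\setminus\{0\}$ is connected, there is a point $r^*\neq0$ in $\overline O\cap\overline U$.

The finitely many closed sets $\mathcal C_{S'}$ cover the open set $U$, so the union of their interiors is dense in $U$. Thus $r^*$ is a limit of interior points of one $\mathcal C_{S'}$. For $k\notin S'$, this gives $\partial_k\phi_j(r^*)=\partial_k^2\phi_j(r^*)=0$. By (\ref{eq:rad}), the first equality implies $r_k^*=0$, and the second then implies $\rho(r^*)=0$. This contradicts (\ref{eq:rad}).
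\end{proof}

\begin{lemma}\label{lem:match}
Let $M$ be an invertible $n\times n$ matrix. Suppose that, for each facet $S$ of $\K$, the rows of $M$ indexed by $S$ are jointly supported in a facet of $\K'$. Then $c(\K')\geq c(\K)$. If equality holds, there is a permutation $\varpi$ of $[n]$ that maps $\K$ onto $\K'$ and such that, for each facet $S$, the rows indexed by $S$ span the coordinate subspace $\R^{\varpi(S)}$.
\end{lemma}

\begin{proof}
Let $E_S$ be the span of the rows indexed by $S$. The rows form a basis, so $\dim E_S=|S|$ and $E_S\cap E_{S_1}=E_{S\cap S_1}$.

We use downward induction on $d$. Suppose that the facets of size greater than $d$ in the two patterns have been matched bijectively, with $E_S=\R^{S'}$ for each matched pair. Let $S$ be a facet of $\K$ of size $d$, and choose a facet $S'$ of $\K'$ with $E_S\subseteq\R^{S'}$. If $|S'|>d$, then $\R^{S'}=E_{S_1}$ for a larger facet $S_1$ of $\K$. This would give $S\subsetneq S_1$, which is impossible. Hence $|S'|=d$ and $E_S=\R^{S'}$.

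Distinct $S$ give distinct $S'$, so $\K'$ has at least as many facets of size $d$ as $\K$. If it has more, then $c(\K')>c(\K)$. Otherwise the induction continues.

If all facets are matched, any collection of facets and its matched collection have intersections of the same size. By inclusion and exclusion, the corresponding cells of the two Venn diagrams have the same size. Any permutation that matches the cells has the required properties.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
By Lemma \ref{lem:face}, Lemma \ref{lem:match} applies to $M=D\phi(r)$ at every $r$. This proves $c(\K')\geq c(\K)$.

Suppose that equality holds. Each point then determines a unique size-preserving bijection between the facets of the two patterns. The set of points with a given bijection is closed, because it is defined by the vanishing of entries of $D\phi$. These finitely many disjoint closed sets cover the connected space $\R^n$, so the bijection is the same everywhere.

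After reordering the rival's shocks, we have $\K'=\K$, and $\partial_k\phi_j\equiv0$ whenever some facet contains $j$ but not $k$. For each facet $S$, the matrix $D\phi$ is therefore block triangular with respect to $S$ and its complement, and so is its inverse. Thus $\phi_S$ depends only on $r_S$, and $h_S$ depends only on $s_S$. This proves part 1.

It follows that $\phi_j$ depends only on $r_{\langle j\rangle}$ and $h_j$ only on $s_{\langle j\rangle}$. If $\langle j\rangle=\{j\}$, then $\phi_j$ is a function of $r_j$ with nonvanishing derivative. This proves part 2.

For part 3, put $J=\langle j\rangle\setminus\{j\}$. If $i\in J$, then $\langle i\rangle\subseteq\langle j\rangle$. Moreover $j\notin\langle i\rangle$, since otherwise $i$ and $j$ would be twins. Hence $\phi_J$ depends only on $r_J$, and $h_J$ only on $s_J$.

The rows of $D\phi$ indexed by $\langle j\rangle$ are linearly independent and supported in $\langle j\rangle$. Among them, only row $j$ can be nonzero in column $j$. Therefore $\partial_j\phi_j$ never vanishes, and it has a constant sign.

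The shock $\varepsilon_j=\phi_j(\tilde\varepsilon_j,\tilde\varepsilon_J)$ is independent of $\varepsilon_J$, and hence of $\tilde\varepsilon_J=h_J(\varepsilon_J)$. The shock $\tilde\varepsilon_j$ is also independent of $\tilde\varepsilon_J$. So, for almost every $r_J$, the strictly monotone function $\phi_j(\cdot,r_J)$ maps the standard normal distribution to itself. It must equal $r_j$ if it is increasing and $-r_j$ if it is decreasing. Continuity extends this to all $r_J$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:gen}:}
For part 1, choose a countable dense set of points $s$ at which every $P_S(s,\cdot)$ is a nonzero polynomial. Fix such a point and a facet $S$. The operator $\partial_S$ annihilates the perturbations that belong to other facets. The perturbation that belongs to $S$ can have any Taylor expansion of order $N+n$ in $s_S$. Hence $\theta\mapsto J_Sf_\theta(s)$ is affine and onto, and $P_S(s,J_Sf_\theta(s))$ is a nonzero polynomial in $\theta$. It vanishes only on a null set, and a countable union of null sets is null.

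The perturbations have bounded derivatives. If $(Df)^{-1}$ is bounded, then so is $(Df_\theta)^{-1}$ for small $\theta$. Hadamard's global inverse function theorem then shows that $f_\theta$ is a diffeomorphism.

Part 2 holds because an analytic function on $\R^n$ that is nonzero at one point is nonzero on a dense set.

The first claim in part 3 follows as in part 1, with $P_j^\circ$ in place of $P_S$. For the second claim, suppose that $P_j^\circ(s,q_j'(s_j),\dots)$ vanishes on an open set. By analyticity it vanishes identically. Expand $P_j^\circ$ in powers of the variables $s_a$ with $a\neq j$. Any nonzero coefficient gives a nontrivial algebraic differential equation for $q_j$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:stab}:}
Apply Lemma \ref{lem:cert} with $R=Y_I$, for each facet $S$ and each $I\notin\K$. It expresses $P\Delta^\nu$ as a finite $\mathcal R$-linear combination of derivatives of the generators of $\mathfrak a$. Upon evaluation, only the derivatives of (\ref{eq:last}) remain. By the chain rule, these are combinations of derivatives of $\psi$ of positive order.

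Let $N_1$ bound the order of all derivatives in the finitely many resulting identities. It can be chosen to depend only on $n$. At the point $s$, the coefficients in these identities are bounded uniformly over $\mathcal G_\Lambda$. The same is true of $M=D\phi(r)=Df(s)^{-1}D\tilde f(r)$ and of its inverse.

Let $\epsilon=\max_{1\leq|\alpha|\leq N_1}|\partial^\alpha\psi(u)|$, and let $C_1,C_2,\dots$ denote constants that depend only on $(f,u,\Lambda)$. Since every facet is regular at $s$, we obtain
\[
\prod_{k\in I}\ \sum_{j\in S}M_{jk}^2\ \leq\ \eta:=C_1\epsilon^{1/\nu}\qquad\text{for all facets }S\text{ and all }I\notin\K .
\]
Angles are bounded, so it suffices to treat small $\eta<1$.

For each facet $S$, the set $I_S=\{k:\sum_{j\in S}M_{jk}^2>\eta^{1/n}\}$ belongs to $\K$. Otherwise the product above, taken over $I_S$, would exceed $\eta$. Obtain $M_0$ from $M$ by setting to zero every entry $(j,k)$ such that $j\in S$ and $k\notin I_S$ for some facet $S$. Then $\|M-M_0\|\leq C_2\eta^{1/(2n)}$, so $M_0$ is invertible for small $\eta$.

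Lemma \ref{lem:match} applies to $M_0$ with $\K'=\K$. It gives a permutation $\varpi$ such that row $j$ of $M_0$ is supported in $\varpi(\langle j\rangle)=\{\varpi(j)\}$. Since $D\tilde f(r)=Df(s)M$, the column $\partial_{\varpi(j)}\tilde f(r)$ lies within $C_3\eta^{1/(2n)}$ of a multiple of $\partial_jf(s)$. Its norm is at least $1/\Lambda$. The claim follows with $\kappa=1/(2n\nu)$. \hfill$\square$

\end{document}
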